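\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\qed}{\hspace*{\fill}$\square$}

\begin{document}
\title{The Dynamics of Group Codes: \\ Duality Without Closed Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forney and Trott proved that dual abelian group codes have dual state spaces, and that the controller memory of each is the observer memory of the other, assuming that projections of codes are closed. The second countable locally compact abelian alphabets over which each theorem is true are determined, for complete, finite and Laurent codes. The state spaces of a complete code and its dual are always nondegenerately paired, and are each other's character groups if and only if the past and future restrictions of either code are closed. For time-invariant complete codes over a discrete group of finite rank $r$, such as $\Z^r$, memory duality holds with no closedness assumption, and the observer memory is at most $r-1$ times the controller memory if the latter is finite. This bound is sharp. Finally, the conjecture of Forney and Trott that their theorems can always be restored by retopologizing the symbol groups is disproved by a time-invariant code over $\Z$.
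\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{group} code is a subgroup $\C$ of a space of sequences whose symbols lie in a group $G$, its alphabet. If $G$ is locally compact abelian (LCA), then the sequences of characters that annihilate $\C$ form the dual code $\C^\perp$.

Forney and Trott \cite{FT04} proved two basic theorems about such pairs. The first, which we call \emph{state duality}, says that the state spaces of $\C$ and $\C^\perp$ are each other's character groups. The second, \emph{memory duality}, says that the controller memory of either code equals the observer memory of the other. Both rest on their closed-projections assumption, which holds for complete codes over compact alphabets. They showed that state duality fails for an irrational lattice. They conjectured \cite[Sec.~V-C]{FT04} that it holds in general, together with their subsequent duality results, if each symbol group is replaced by the restriction $\C_{|\{k\}}$ with a suitable topology.

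In this paper we find the exact range of both theorems. (The granule duality theorem of \cite{FT04} involves only finite windows. Once restrictions are replaced by their closures it is a case of duality for LCA groups, so we do not discuss it.)

We first prove a form of the dual state space theorem for complete codes that needs no assumption. Each state space embeds densely in the character group of the other, with an explicit cokernel. This yields a necessary and sufficient condition for state duality, which every finite-state code satisfies.

Our main results classify alphabets. State duality holds for all complete codes over the powers $G^n$ if and only if $G$ is compact or has a profinite open subgroup with Artinian quotient. The same condition characterizes memory duality. For time-invariant codes the answer for state duality does not change, but memory duality holds over a larger class of alphabets, which we determine. A discrete group belongs to this class if and only if it has finite rank. The key step is a sharp bound on observer memory that depends on the alphabet only through its rank. We also give the classification for Laurent codes.

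One of the examples needed for the classification is a time-invariant code with $\C_{|\{k\}}=\Z$ for which state duality fails. Since $\Z$ has only one LCA topology, the conjecture is false.

The later work on group codes that we know of mostly concerns finite or compact alphabets, or compares notions of controllability \cite{F14,FHS,FH}. In \cite{FH} the duality of strong controllability and strong observability is quoted for general LCA alphabets; our examples show that a hypothesis is needed. Fagnani \cite{F97} and Fagnani and Zampieri \cite{FZ97} showed that controllable time-invariant codes over finitely generated alphabets are strongly controllable. Phung \cite{P20} showed that time-invariant complete codes over Artinian alphabets are of finite type. The classification closest to ours is that of Herfort, Hofmann and Russo \cite{HHR}, who, extending work of Mukhin, found the LCA groups in which sums of two closed subgroups are closed. Their problem corresponds to codes of finite length. One of our obstructions, the graph of a dense embedding, already appears there; the others require an infinite time axis.

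Section II collects definitions and known facts. Section III treats state duality, and Section IV memory duality. Section V gives the counterexamples. Section VI proves the classification theorems, and Section VII concludes.

\section{Groups and dual codes}

In this section we fix notation, mostly following \cite{FT04}, and state the results that we use without proof.

\subsection{Abelian groups}

All symbol groups are second countable LCA groups. Equivalently, $G$ and its character group $\widehat G$ are both metrizable, as in \cite{FT04}. Characters take values in $\R/\Z$. A discrete symbol group is countable, and if it is infinite then its character group is uncountable. A \textbf{section} of $G$ is a quotient $G_1/G_2$ of closed subgroups $G_2\subseteq G_1\subseteq G$. We write $\Z_p$ for the cyclic group of prime order $p$, $\Z(p^\infty)$ for the $p$-component of $\Q/\Z$, and $H[p]=\{h\in H\mid ph=0\}$.

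The \textbf{rank} of a discrete abelian group $H$ is the least $r\le\infty$ such that every finitely generated subgroup has $r$ generators. It equals the torsion-free rank plus $\sup_p\dim H[p]$, and it does not increase in subgroups or quotients. $H$ is \textbf{Artinian} if its subgroups satisfy the descending chain condition. This is so if and only if $H$ is torsion and $\bigoplus_pH[p]$ is finite. An infinite Artinian group contains some $\Z(p^\infty)$ \cite{Fu70}.

Countable products of symbol groups, their closed subgroups, and the Hausdorff quotients of these are Polish groups. An abelian Polish group is complete, and a countable Polish group is discrete. A continuous homomorphism of one Polish group onto another is open (the open mapping theorem) \cite{BK96}.

We need two further facts about LCA groups. Every LCA group is the product of some $\R^a$ and a group with a compact open subgroup \cite{HR79}. Also, by Glicksberg's theorem \cite{G62}, a sequence in an LCA group tends to $0$ if its image under every character does.

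The direct product $\prod_kG_k$ and the direct sum $\bigoplus_k\widehat{G_k}$ are each other's character groups \cite{K48}. Banaszczyk \cite{B90}, \cite[Sec.~17]{B91} proved the following.

\begin{theorem}[Strong reflexivity]\label{sr}
Let $E\subseteq E'$ be closed subgroups of a countable direct product or direct sum of LCA groups. Then $E^{\perp\perp}=E$, and the topological groups $E'/E$ and $E^\perp/E'^\perp$ are each other's character groups. In particular, every character of a closed subgroup extends to the whole group.
\end{theorem}

\subsection{Dual pairs}

The time axis is $\Z$. A \textbf{complete pair} over $G$ consists of a closed subgroup $\C$ of $\W=G^\Z$ and its dual $\C^\perp$, a code of finitely supported sequences over $\widehat G$. A \textbf{Laurent pair} over $G$ consists of a code $\C$ of sequences over $G$ that vanish in the far past and a code $\C^\perp$ of sequences over $\widehat G$ that vanish in the far future, each being the annihilator of the other. Here $\C$ has the topology induced from $\bigoplus_{k<0}G\times\prod_{k\ge0}G$. We write $(\X,\Y)$ for the two codes of a pair, taken in either order.

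For $\J\subseteq\Z$, let $\J'=\Z-\J$. The projection $P_\J$ sets all symbols outside $\J$ to zero. We denote the restriction of $\X$ to $\J$ by $\X_{|\J}$, the subcode supported in $\J$ by $\X_{:\J}$, and the restriction of that subcode to $\J$ by $\X_{|:\J}$. From the definitions, $(\X_{|\J})^\perp=\Y_{|:\J}$. Thus for a complete pair
\begin{equation}\label{ps}
(\Y_{|:\J})^\perp=\overline{\X_{|\J}}.
\end{equation}
We write $m^-=\{k\mid k<m\}$ and $n^+=\{k\mid k\ge n\}$.

The \textbf{state space} of $\X$ at $\J$ is
$$\Sigma_\J(\X)=\X/(\X_{:\J}+\X_{:\J'}).$$
Thus $x\in\X$ has zero state if and only if $P_\J x\in\X$. The state space at time $k$ is the one with $\J=k^-$. The value $\inner{y}{P_\J x}=\inner{P_\J y}{x}$ depends only on the states of $x\in\X$ and $y\in\Y$. We say that \textbf{state duality} holds at $\J$ if this pairing makes each state space the character group of the other, as a topological group.

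A code $\X$ is \textbf{$[m,n)$-controllable} if for each $x\in\X$ there is a word $u$ on $[m,n)$ such that $(x_{|m^-},u,0_{|n^+})\in\X$. It is \textbf{$[m,n)$-observable} if $P_{m^-}x\in\X$ whenever $x\in\X$ vanishes on $[m,n)$. By the group property, these definitions agree with those of \cite{FT04} and are symmetric under time reversal. A code is $L$-controllable or $L$-observable if it has that property on every interval of length $L$, and strongly so if such an $L$ exists. The least such values of $L$, or $\infty$ if there are none, are the \textbf{controller memory} $\mu_c(\X)$ and the \textbf{observer memory} $\mu_o(\X)$. We say that \textbf{memory duality} holds if
$$\mu_c(\C)=\mu_o(\C^\perp),\qquad \mu_o(\C)=\mu_c(\C^\perp).$$

\subsection{Two constructions}

\begin{lemma}[Kernel codes]\label{ker}
Let $\W$ be a complete sequence space, or a Laurent sequence space over a discrete group. Let $\psi$ be a continuous homomorphism of $\W$ onto a second countable LCA group $V$. Then $\ker\psi$ and $\{\chi\circ\psi\mid\chi\in\widehat V\}$ form a dual pair.
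\end{lemma}

\emph{Proof}. $\W$ is Polish, so $\psi$ is open, and every character that vanishes on $\ker\psi$ comes from $V$. Conversely, the characters of $V$ separate points. \qed

\begin{lemma}[Lifting from a section]\label{lift}
Every complete (resp.\ Laurent) pair over a section of $G$ lifts to a complete (resp.\ Laurent) pair over $G$ with the same memories and algebraically isomorphic state spaces. The isomorphism from the state space of the lift of $\C$ to that of $\C$ is continuous. Time-invariance is preserved.
\end{lemma}

\emph{Proof}. The section $G_1/G_2$ has character group $G_2^\perp/G_1^\perp$. Take the sequences over $G_1$ that reduce modulo $G_2$ to a sequence in $\C$, and the sequences over $G_2^\perp$ that reduce modulo $G_1^\perp$ to a sequence in $\C^\perp$, in sequence spaces of the given types. The first code contains all finite sequences over $G_2$, so its annihilator has symbols in $G_2^\perp$, and is therefore the second code. The converse is symmetric. Each lift is the full inverse image of the original code under a continuous surjection that acts symbol by symbol, so the other claims follow from the definitions. \qed

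\section{Dual state spaces}

All pairs in this section are complete. In the first two subsections the symbol groups may vary with time.

\subsection{The state pairing}

The proof of the next theorem identifies the state pairing with the map $x\mapsto P_\J x+\X$, an analogue of the Hankel operator of realization theory.

\begin{theorem}[State pairing]\label{sp}
The homomorphism $\eta$ from $\Sigma_\J(\X)$ to the character group of $\Sigma_\J(\Y)$ defined by the pairing is continuous and one-to-one, and has dense image. Its cokernel is algebraically isomorphic to
$$\overline{\X_{|\J}}/\X_{|\J}\times\overline{\X_{|\J'}}/\X_{|\J'}.$$
\end{theorem}

\emph{Proof}. By (\ref{ps}) and Theorem \ref{sr}, $\Sigma_\J(\Y)$ and
\begin{equation}\label{rec}
(\overline{\X_{|\J}}\times\overline{\X_{|\J'}})/\X
\end{equation}
are each other's character groups. Under this identification, $\eta$ is induced by the continuous map $x\mapsto P_\J x+\X$. The kernel of that map is $\X_{:\J}+\X_{:\J'}$. Its image is $(\X_{|\J}\times\X_{|\J'})/\X$, because $P_\J\X+\X=P_\J\X+P_{\J'}\X$. \qed

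\subsection{The exact dual state space theorem}

The following analogue of Banach's closed range theorem shows that the two cokernels vanish together.

\begin{lemma}[Closed restriction duality]\label{cr}
$\C_{|\J}$ is closed if and only if $(\C^\perp)_{|\J'}$ is closed.
\end{lemma}

\emph{Proof}. Let $E=\C_{|:\J'}$. By (\ref{ps}), the closure of $(\C^\perp)_{|\J'}$ is $E^\perp$.

Suppose that $\C_{|\J}$ is closed, and let $z\in E^\perp$. The character $c\mapsto\inner{z}{c_{|\J'}}$ of $\C$ vanishes on the kernel of the restriction map $\C\to\C_{|\J}$, which is open. It therefore comes from a character of $\C_{|\J}$, which extends to a character $y$ of $\W_{|\J}$. Then $(-y,z)\in\C^\perp$. Hence $(\C^\perp)_{|\J'}=E^\perp$.

For the converse, let $V=\W_{|\J'}/E$. We first show that Glicksberg's theorem holds in $V$. Let $F\subseteq\J'$ be finite and let $U$ be an open neighborhood of $0$ in $\W_{|F}$. A coset $w+E$ meets $U\times\W_{|\J'-F}$ if and only if $w_{|F}\in U+E_{|F}=U+\overline{E_{|F}}$. So a sequence tends to $0$ in $V$ if it does so in each LCA group $\W_{|F}/\overline{E_{|F}}$. This is the case if every character of $V$ tends to $0$ on it.

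Now suppose that $(\C^\perp)_{|\J'}=E^\perp$. Let $c^i\in\C$ with $c^i_{|\J}\to w$, and let $v_i=c^i_{|\J'}+E\in V$. Every character of $V$ is $d_{|\J'}$ for some $d\in\C^\perp$, and
$$\inner{d_{|\J'}}{v_i}=-\inner{d_{|\J}}{c^i_{|\J}}$$
converges. Therefore $v_i-v_j\to0$ along any sequence of pairs with $i,j\to\infty$. Thus $(v_i)$ is a Cauchy sequence, with limit $v$. The image of $\C$ in $\W_{|\J}\times V$ is closed, because $\C$ is closed and contains $\{0\}\times E$. So this image contains $(w,v)$, and $w\in\C_{|\J}$. \qed

\begin{theorem}[Exact dual state space theorem]\label{exact}
The following are equivalent:
\begin{itemize}
\item[(a)] state duality holds at $\J$;
\item[(b)] $\C_{|\J}$ and $\C_{|\J'}$ are closed;
\item[(c)] $(\C^\perp)_{|\J}$ and $(\C^\perp)_{|\J'}$ are closed.
\end{itemize}
They hold if either state space is compact, and in particular if either is finite.
\end{theorem}

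\emph{Proof}. Lemma \ref{cr} gives (b) $\Leftrightarrow$ (c), and Theorem \ref{sp} gives (a) $\Rightarrow$ (b). If (b) holds and $\X=\C$, then $\eta$ is a continuous bijection between the Polish groups $\Sigma_\J(\C)$ and (\ref{rec}). It is thus a homeomorphism, which proves (a). If $\Sigma_\J(\X)$ is compact, then the image of $\eta$ is compact and dense, so the cokernel is trivial. \qed

\subsection{Time-invariant codes over discrete groups}

For these codes, state duality is a finite-memory property.

\begin{lemma}[Splicing]\label{splice}
Let $\C$ be an $M$-observable complete code over a discrete group. If $\J$ is a half-line or the complement of a finite interval, then $\C_{|\J}$ is closed.
\end{lemma}

\emph{Proof}. Let $c^i\in\C$ with $c^i_{|\J}\to w$. We may assume that all $c^i$ agree at the times in $\J$ within distance $M$ of $\J'$. By $M$-observability, $P_{\J'}(c^i-c^1)\in\C$. The code sequences $c^i-P_{\J'}(c^i-c^1)$ converge to $(w,c^1_{|\J'})$, which is therefore in $\C$. \qed

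\begin{theorem}[State duality and observability]\label{disc}
For a time-invariant complete code $\C$ over a discrete group, the following are equivalent:
\begin{itemize}
\item[(a)] state duality holds at time $0$;
\item[(b)] $\C$ is strongly observable;
\item[(c)] the state space $\Sigma$ of $\C$ at time $0$ is countable.
\end{itemize}
They hold if $\C$ is strongly controllable.
\end{theorem}

\emph{Proof}. If (a) holds, then $\C_{|0^+}$ is closed, so the map $\C\to\C_{|0^+}$ is open. Apply it to the open subgroup $\{c\mid c_{-1}=0\}$. We obtain an $M$ such that any $c\in\C$ vanishing on $[0,M)$ agrees on $0^+$ with some $c^1\in\C$ that vanishes at time $-1$. By time-invariance, $c^1$ agrees on $(-1)^+$ with some $c^2\in\C$ that vanishes at time $-2$, and so on. Then $c^i\to P_{0^+}c$, so $\C$ is $M$-observable. Conversely, (b) implies (a) by Lemma \ref{splice} and Theorem \ref{exact}.

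If $\C$ is $M$-observable, then $\Sigma$ is a quotient of $\C_{|[0,M)}$, which is countable. If $\Sigma$ is countable, then it is discrete. Hence for some $M$ every code sequence that vanishes on $[-M,M)$ has zero state, and $\C$ is $2M$-observable.

Finally, if $\C$ is $L$-controllable, then every state is that of a code sequence $(c_{|0^-},u,0_{|L^+})$, and is determined by $u$. So (c) holds. \qed

\section{Dual memories}

In this section we prove memory duality in all cases in which it will turn out to be true.

\subsection{The linking lemma}

Half of memory duality is always true. The other half is a question of continuity.

\begin{lemma}[Linking]\label{link}
Let $(\X,\Y)$ be a complete or Laurent pair in either order, and let $F=[m,n)$.
\begin{itemize}
\item[(a)] If $\X$ is $F$-controllable, then $\Y$ is $F$-observable. Hence $\mu_o(\Y)\le\mu_c(\X)$.
\item[(b)] Let $\Y$ be $F$-observable. For each $x\in\X$, the rule $\lambda_x(y_{|F})=\inner{y}{P_{m^-}x}$ defines a homomorphism on $\Y_{|F}$. If every $\lambda_x$ is continuous in the subspace topology, then $\X$ is $F$-controllable.
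\item[(c)] For a complete pair, if $\C$ is $F$-observable and $\C_{|F}$ is closed, then $\C^\perp$ is $F$-controllable.
\item[(d)] For a complete pair, if $\C^\perp$ is $F$-observable and $\C_{|F'}$ is closed, then $\C$ is $F$-controllable.
\end{itemize}
\end{lemma}

\emph{Proof}. Since $\Y=\X^\perp$, $\Y$ is $F$-observable if and only if
\begin{equation}\label{obs}
\inner{y}{P_{m^-}x}=0\quad\text{for all }x\in\X,\ y\in\Y_{:F'}.
\end{equation}
If $(x_{|m^-},u,0)\in\X$, then pairing it with $y\in\Y_{:F'}$ gives (\ref{obs}). This proves (a).

In (b), $\lambda_x$ is well defined by (\ref{obs}). A continuous character of a subgroup of an LCA group extends to its closure, and then to the whole group. So $\lambda_x=-\inner{\cdot}{u}$ for some word $u$ on $F$. Then $(x_{|m^-},u,0)\in\Y^\perp=\X$.

In (c), the map $\C\to\C_{|F}$ is open, so every $\lambda_x$ is continuous. In (d), equations (\ref{obs}) and (\ref{ps}) show that $(c_{|m^-},0_{|n^+})\in\overline{\C_{|F'}}=\C_{|F'}$ for all $c\in\C$. \qed

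\subsection{Artinian quotients}

We use the following form of the Mittag-Leffler argument.

\begin{lemma}[Inverse limits]\label{ml}
Let $A_1\leftarrow A_2\leftarrow\cdots$ be homomorphisms of abelian groups. Let $V_i$ be a coset of a subgroup $Z_i\subseteq A_i$, with $V_{i+1}$ mapping into $V_i$. Suppose that each $Z_i$ has a subgroup with Artinian quotient that lies in the image of $Z_j$ for all $j\ge i$. Then $\varprojlim V_i$ is not empty.
\end{lemma}

\emph{Proof}. The images of the $Z_j$ in $Z_i$ stabilize as $j\to\infty$. The images of the $V_j$ in $V_i$ are nested cosets of these, so they stabilize too. The stable images are nonempty, and each maps onto the preceding one. \qed

Whenever $G$ has a profinite open subgroup $K$, we fix open subgroups $K\supseteq U_1\supseteq U_2\supseteq\cdots$ that form a base at $0$. The next result is the classical closedness of images of linearly compact groups \cite{Z53}; see also \cite{P20}. We give the proof because we will reuse it.

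\begin{theorem}[Closed restrictions]\label{lc}
Let $G$ be compact, or have a profinite open subgroup with Artinian quotient. Then all restrictions of both codes of any complete pair over $G$ are closed, and state and memory duality hold.
\end{theorem}

\emph{Proof}. By Lemma \ref{cr}, Theorem \ref{exact} and Lemma \ref{link}, it suffices to show that every $\C_{|\J}$ is closed. This is clear if $G$ is compact. Otherwise let $q_i\colon G^\Z\to(G/U_i)^{[-i,i]}$ be the natural map. Since $\C$ is closed, $\C=\varprojlim q_i(\C)$. Given $w\in\overline{\C_{|\J}}$, let $V_i$ be the set of elements of $q_i(\C)$ that agree with $w$ modulo $U_i$ on $\J\cap[-i,i]$. It is a coset of
\begin{equation}\label{zi}
Z_i=\{q_i(c)\mid c\in\C,\ c_k\in U_i\text{ for }k\in\J\cap[-i,i]\}.
\end{equation}
Since $Z_i$ is Artinian, $\varprojlim V_i$ has an element, which is a code sequence that restricts to $w$. \qed

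\subsection{Alphabets of finite rank}

Over $\Z$, restrictions need not be closed. We get around this with a bound that is uniform over all Artinian quotients of the alphabet. For linear codes over a field, the bound follows from the classical theory of dual convolutional codes \cite{F73}.

\begin{lemma}[Memory bound for $p$-groups]\label{pg}
Let $H$ be a discrete $p$-group of rank at most $r$, where $1\le r<\infty$. Then every $L$-controllable time-invariant complete code $\C$ over $H$ is $(r-1)L$-observable.
\end{lemma}

\emph{Proof}. $H$ is Artinian. By Theorems \ref{lc} and \ref{disc}, $\C$ is $M$-observable for some $M\ge1$.

We use the canonical trellis of \cite{FT93}. Identify all state spaces with $\Sigma$ by time shifts, and let $\sigma_k(c)\in\Sigma$ be the state of $c$ at time $k$. The group of \emph{branches} is
$$B=\{(\sigma_0(c),c_0,\sigma_1(c))\mid c\in\C\}\subseteq\Sigma\times H\times\Sigma.$$
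A \emph{path} is a finite sequence of branches, each starting in the state in which the previous one ends. If $\sigma_k(c)=\sigma_k(c')$, then $c+P_{k^+}(c'-c)$ is a code sequence that follows the branches of $c$ before time $k$ and those of $c'$ thereafter. Hence every path is traced by a code sequence.

$\Sigma$ is a quotient of $\C_{|[0,M)}$, so $\Sigma$ and $B$ are $p$-groups of finite ranks $s$ and $b$. Ranks of $p$-groups add under direct products. If $\Sigma=\{0\}$, then $\C$ is $0$-observable. Otherwise $s\ge1$ and $L\ge1$.

Let $\partial_N\colon B^N\to\Sigma^{N-1}$ list the differences between the starting state of each branch and the ending state of the previous one. It is onto, since every state starts some branch. Its kernel is the group of paths of length $N$.

By $L$-controllability, any two states are joined by a path of length $L$. So $\partial_L$, together with the first and last states, maps $B^L$ onto $\Sigma^{L+1}$. Hence $(L+1)s\le Lb$, or
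$$s\le L(b-s).$$
By $M$-observability, all states on a path of length $M$ with zero symbols are zero. So $\partial_M$, together with the symbols, maps $B^M$ one-to-one into $\Sigma^{M-1}\times H^M$. Hence $Mb\le(M-1)s+Mr$, or
$$b-s\le r-s/M<r.$$
Since $b-s$ is an integer, we conclude that $s\le(r-1)L$.

It remains to show that $\C$ is $s$-observable. Let $N_j$ be the group of states that start a path of length $j$ with zero symbols. Then $\Sigma=N_0\supseteq N_1\supseteq\cdots\supseteq N_M=\{0\}$. If $\sigma_0(c)=0$ and $c_0=0$, then $P_{1^-}c=P_{0^-}c\in\C$, so $\sigma_1(c)=0$. Therefore, if $(\sigma,0,\sigma')\in B$ and $p\sigma=0$, then $p\sigma'=0$. It follows that $N_{j+1}[p]$ is the set of $\sigma\in\Sigma[p]$ such that $(\sigma,0,\sigma')\in B$ for some $\sigma'\in N_j[p]$.

Thus once two successive terms of the chain $N_j[p]$ agree, the chain is constant. It starts in dimension $s$ and reaches $\{0\}$, so $N_s[p]=\{0\}$, and hence $N_s=\{0\}$. This says that a code sequence vanishing on $[0,s)$ has zero state at time $0$. \qed

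For a closed subgroup $N\subseteq G$, let $\C_N$ be the closure of the image of $\C$ in $(G/N)^\Z$. Its dual consists of the sequences in $\C^\perp$ with all symbols in $N^\perp$. Hence $(\C_N)^\perp$ is $L$-observable if $\C^\perp$ is.

\begin{theorem}[Finite rank theorem]\label{fr}
Let $\C$ be a time-invariant complete code over a discrete group $H$ of finite rank $r\ge1$. If $\C^\perp$ is $L$-observable, then $\C$ is $L$-controllable and $(r-1)L$-observable. In particular, if $\mu_c(\C)$ is finite, then
$$\mu_o(\C)\le(r-1)\mu_c(\C).$$
\end{theorem}

\emph{Proof}. Let $c\in\C$ vanish on $[0,(r-1)L)$, and suppose that $w=P_{0^-}c$ is not in $\C$. Then $w_{|F}\notin\C_{|F}$ for some finite $F$. Homomorphisms into $\Q/\Z$ separate the points of any abelian group. So for some prime $p$ there is a homomorphism $\chi=(\chi_k)_{k\in F}\colon H^F\to\Z(p^\infty)$ that vanishes on $\C_{|F}$ but not on $w_{|F}$.

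Let $N=\bigcap_{k\in F}\ker\chi_k$. Then the image of $w$ in $(H/N)^\Z$ is not in $\C_N$. However, $H/N$ is a $p$-group of rank at most $r$, and $(\C_N)^\perp$ is $L$-observable. By Theorem \ref{lc}, $\C_N$ is $L$-controllable, and by Lemma \ref{pg} it is $(r-1)L$-observable. So the image of $w$ is in $\C_N$, a contradiction.

Thus $\C$ is $(r-1)L$-observable. By Lemmas \ref{splice} and \ref{link}(d), it is $L$-controllable. The last claim follows from Lemma \ref{link}(a). \qed

\medskip\noindent
\textbf{Example 1}. The bound is attained for all $r\ge2$ and $L\ge1$. Over $(\Z_2)^r$, with coordinates $z^0,\dots,z^{r-1}$, let $\C$ be defined by the checks $\sum_{i=0}^{r-1}z^i_{k+iL}=0$, $k\in\Z$. These checks involve disjoint sets of coordinates and span $\C^\perp$. A check that has coordinates on both sides of an interval of length $L$ also has one inside it, so $\C^\perp$ is $L$-observable. Each check extends over $(r-1)L+1$ times, so $\mu_c(\C^\perp)=(r-1)L$. By Theorem \ref{lc}, $\C$ is $L$-controllable and $\mu_o(\C)=(r-1)L$. \qed

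\subsection{Alphabets with a core}

We call a profinite open subgroup $K$ of $G$ a \textbf{core} if, with $H=G/K$, either
\begin{itemize}
\item[(i)] $K$ has finite exponent; or
\item[(ii)] $H$ is torsion, and only finitely many primes $p$ satisfy both $H[p]\ne\{0\}$ and $K\ne pK$.
\end{itemize}
If $H$ is torsion, then (i) implies (ii). A discrete group has the core $\{0\}$.

Let $\OO_p$ be the ring of $p$-adic integers and let $\OO=\prod_p\OO_p$. In case (ii), $G$ is the inverse limit of the discrete torsion groups $G/U_i$, so it is a topological $\OO$-module. Since $\Z$ is dense in $\OO$, closed subgroups of $G^\Z$ are submodules. For a set $T$ of primes, let $e_T\in\OO$ be the idempotent that is $1$ at the primes in $T$ and $0$ elsewhere. As $K$ is the product of its pro-$p$ components, $e_TK=\{0\}$ if $K=pK$ for all $p\in T$.

\begin{theorem}[Time-invariant memory duality]\label{core}
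If $G$ has a core $K$ such that $G/K$ has finite rank, then memory duality holds for every time-invariant complete pair over $G$.
\end{theorem}

\emph{Proof}. In case (i), let $e$ be the exponent of $K$. In case (ii), let $e=e_T$ with $T=\{p\mid K=pK\}$. In both cases $eK=\{0\}$ and $e\C\subseteq\C$.

Moreover, $Z/eZ$ is Artinian for every subgroup $Z$ of a finite power of $G/U_i$. Indeed, $Z$ has finite rank. In case (i), $Z/eZ$ also has finite exponent, so it is finite. In case (ii), it is the sum of the $p$-components of $Z$ with $K\ne pK$. Such a component is trivial unless $H[p]\ne\{0\}$ or $p$ divides $|K/U_i|$, which leaves finitely many primes.

We first show that $\C_{|\J}$ is closed for finite $\J$. Repeat the proof of Theorem \ref{lc}, using only those $i$ for which $\J\subseteq[-i,i]$. If $c$ is as in (\ref{zi}), then $ec$ is a code sequence that vanishes on $\J$. So $eZ_i$ lies in the image of every $Z_j$, and Lemma \ref{ml} applies. By Lemma \ref{link}(a) and (c), $\mu_o(\C)=\mu_c(\C^\perp)$.

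Now let $\C^\perp$ be $L$-observable. By Theorem \ref{fr}, each $\C_{U_i}$ is $L$-controllable. Given $c\in\C$, let $V_i$ be the set of $u\in(G/U_i)^{[0,L)}$ such that $(c_{|0^-}\bmod U_i,\,u,\,0)\in\C_{U_i}$. It is a coset of $Z_i=(\C_{U_i})_{|:[0,L)}$. Since $eK=\{0\}$, multiplication by $e$ induces a map $G/U_i\to G/U_j$ for $j\ge i$. This map carries $\C_{U_i}$ into $\C_{U_j}$, and hence $Z_i$ into $Z_j$. So again $eZ_i$ lies in the image of every $Z_j$.

Lemma \ref{ml} gives a word $u\in G^{[0,L)}$ such that $(c_{|0^-},u,0)$ reduces to an element of $\C_{U_i}$ for every $i$. This sequence is in $\C$, since $\C$ is closed. Thus $\C$ is $L$-controllable, and $\mu_c(\C)=\mu_o(\C^\perp)$ by Lemma \ref{link}(a). \qed

\subsection{Laurent codes}

The past of a Laurent sequence has only finitely many nonzero symbols. This fact takes the place of time-invariance.

\begin{theorem}[Laurent memory duality]\label{laur}
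Let $G$ have a core $K$ such that $H=G/K$ is torsion, and $H[p]$ and $K/pK$ are finite for all $p$. Then memory duality holds for every Laurent pair over $G$.
\end{theorem}

\emph{Proof}. $\widehat G$ satisfies the same hypothesis, with core $K^\perp=\widehat H$ and quotient $\widehat K$. Time reversal turns a Laurent pair over $G$ into one over $\widehat G$, exchanging the two codes. So by Lemma \ref{link} it suffices to take $\X=\C$, to assume that $\Y=\C^\perp$ is observable on $F=[m,n)$, and to show that $\lambda_x$ is continuous for each $x\in\X$.

Pairings of sequences are finite sums, so they depend continuously on a scalar $a\in\OO$. Since $\Z$ is dense in $\OO$, scalars may be moved across the pairing, and $\Y$ is an $\OO$-module. It is enough to prove continuity on the open submodule $E=\Y_{|F}\cap(K^\perp)^F$ of $\Y_{|F}$.

Let $T$ be a finite set of primes that contains the exceptional primes of (ii), and all primes dividing the orders of the elements $x_k+K\in H$, $k<m$. Split the remaining primes into the set $T_1$ where $H[p]=\{0\}$ and the set $T_2$ where $H[p]\ne\{0\}$. Then $e_{T_1}H=\{0\}$, so $e_{T_1}E=\{0\}$. For $k<m$ we have $e_{T_2}x_k\in K$, and $e_{T_2}K=\{0\}$, so $e_{T_2}x_k=0$. Therefore
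$$\lambda_x(v)=\lambda_x(e_Tv)\quad\text{for }v\in E.$$

Now $e_TK^\perp$ is the character group of the Artinian group $e_TH$, so it is finitely generated over the Noetherian ring $e_T\OO$. Hence $e_TE$ is generated by the restrictions of finitely many $y^1,\dots,y^t\in\Y$. The resulting continuous surjection $\OO^t\to e_TE$ is a quotient map, because $\OO^t$ is compact. Its composition with $\lambda_x$ is the continuous map $(a_i)\mapsto\sum_i\inner{a_iy^i}{P_{m^-}x}$. So $\lambda_x$ is continuous on $e_TE$, and thus on $E$. \qed

\section{Counterexamples}

In each failure of state duality below, the state space of $\C^\perp$ is countable, while that of $\C$ has uncountably many characters. So not even an abstract isomorphism exists. By Lemma \ref{lift}, every failure persists over any group that has the given alphabet as a section.

\subsection{Dense embeddings}

We say that $G$ is \textbf{mixed} if there is a one-to-one homomorphism $\iota$ from an infinite discrete section $A$ of $G$ into a compact section $Q$ of $G$. Replacing $Q$ by a closed subgroup, we may assume that $\iota A$ is dense. Then $\chi\circ\iota=0$ implies $\chi=0$ for $\chi\in\widehat Q$. Also $\iota A\ne Q$, since $Q$ is uncountable. For instance, $\R$ is mixed, with $A=\Z$ and $Q=\R/\Z$. The first part of the next example uses the graph of $\iota$, as in \cite{HHR}.

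\medskip\noindent
\textbf{Example 2}. For $\epsilon\in\{0,1\}$, let $\C$ be the time-invariant complete code over $Q\times A$ defined by
$$x_{k+1}-\epsilon x_k-\iota u_k=0,\qquad k\in\Z.$$
The left sides define a map onto $Q^\Z$. By Lemma \ref{ker}, $\C^\perp$ consists of the sequences with symbols $(\chi_{k-1}-\epsilon\chi_k,\,-\chi_k\circ\iota)$, where $\chi$ is a finite sequence over $\widehat Q$. In particular, $\C^\perp$ is countable.

(a) Let $\epsilon=0$. The map $(x,u)\mapsto u_{-1}$ sends $\C$ onto $A$, and vanishes on $\C_{:0^-}$ and $\C_{:0^+}$. So the state space of $\C$ has uncountably many characters, and state duality fails.

(b) Let $\epsilon=1$. If the symbol of a dual sequence at time $k$ is zero, then $\chi_k=\chi_{k-1}=0$, and truncating $\chi$ at time $k$ truncates the dual sequence. So $\C^\perp$ is $1$-observable. But the coset $x_k+\iota A$ is constant along a sequence of $\C$, and can be nonzero. So $\mu_c(\C)=\infty$. \qed

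\medskip\noindent
\textbf{Example 3}. Let $\C$ be the time-invariant Laurent code over $Q\times A\times Q$ defined by $x_{k-1}+\iota u_k+x'_{k+1}=0$, $k\in\Z$. Each coordinate occurs in exactly one check. The dual sequences are those whose three coordinates in each check have the form $(\chi,\chi\circ\iota,\chi)$.

If a dual sequence is zero at time $k$, then every triple that meets time $k$ is zero, and each other triple lies on one side of $k$. So $\C^\perp$ is $1$-observable. But the code sequence whose only nonzero coordinates are $x_{-1}=q\notin\iota A$ and $x'_1=-q$ shows that $\C$ is not $[0,1)$-controllable. \qed

\subsection{Non-Artinian alphabets}

A discrete group that is not Artinian has a subgroup $H$ isomorphic to $\Z$ or to an infinite sum $\bigoplus_{j\ge1}\Z_{p_j}$, where the primes $p_j$ need not be distinct. In either case there is a one-to-one homomorphism
$$\pi=(\pi_j)_{j\ge1}\colon H\to\prod_{j\ge1}\Z_{p_j}$$
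with dense image. For $H=\Z$, we take $\pi_j$ to be reduction modulo the $j$th prime. The next example is a variant of the pseudo-polynomials of Hall \cite{H71}.

\medskip\noindent
\textbf{Example 4}. Let $\C$ be the time-invariant complete code
$$\C=\{x\in H^\Z\mid\pi_j(x_{k+j})=\pi_j(x_k)\text{ for all }j\ge1,\ k\in\Z\}.$$
Suppose that a word on a finite interval satisfies all checks that fit in the interval. A new symbol at either end is subject to one condition on each of finitely many $\pi_j$, and these can be met by density. So every such word extends to a code sequence.

It follows that $\C_{|\{k\}}=H$, and that $\C_{|F}$ has finite index in $H^F$ for every finite interval $F$. Thus each $(\C^\perp)_{:F}$ is finite, and $\C^\perp$ is countable.

On the other hand, every $\pi_j(x_k)$ is periodic in $k$, so a code sequence that vanishes on a half-line is zero. The state space of $\C$ at time $0$ is therefore $\C$ itself. It maps continuously onto $H$, so it has uncountably many characters. State duality fails. \qed

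\medskip\noindent
\textbf{Example 5}. Let $\C$ be the time-varying complete code over $H$ defined by
$$\pi_j\Big(\sum_{|k|\le j}z_k\Big)=0,\qquad j\ge1.$$
Whatever the past $z_{|0^-}$, the left sides can be given any values by choosing $z_1,z_2,\dots$ in turn. By Lemma \ref{ker}, the dual sequences have symbols $d_k=\sum_{j\ge|k|}\chi_j\circ\pi_j$, where the $\chi_j$ are characters of the $\Z_{p_j}$, almost all zero. If $d_k=0$, then by density $\chi_j=0$ for all $j\ge|k|$, so $d$ is supported on one side of $k$. Thus $\C^\perp$ is $1$-observable.

Every past occurs in $\C$, so the values $\theta_j=\pi_j(\sum_{-j\le k<0}z_k)$ range over all of the uncountable group $\prod_j\Z_{p_j}$. If $(z_{|0^-},u,0_{|L^+})\in\C$ and $h\in H$ is the sum of the symbols of $u$, then $\theta_j=-\pi_j(h)$ for all $j\ge L$. Only countably many $\theta$ have this form. So $\mu_c(\C)=\infty$. \qed

\subsection{Alphabets of infinite rank}

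A discrete group of infinite rank has a section
$$H=\bigoplus_{j\ge1}(\Z_{p_j})^{j+1}.$$
Indeed, either it has a free subgroup of infinite rank, which maps onto such a group, or the dimensions of its $p$-torsion subgroups are unbounded or infinite, and it contains one.

\medskip\noindent
\textbf{Example 6}. Write the coordinates of $H$ as $z^{j,i}$, $0\le i\le j$. Let $\C$ be the time-invariant complete code defined by
$$\sum_{i=0}^jz^{j,i}_{k+i}=0,\qquad j\ge1,\ k\in\Z.$$
Each coordinate occurs in exactly one check, and $\C_{|\{k\}}=H$. The left sides can be given any values: put the value wanted for check $(j,k)$ at whichever of the times $k$ and $k+j$ is farther from $0$, breaking ties arbitrarily. At time $t$ this uses only coordinates with $j\le2|t|$, so it yields a sequence over $H$. By Lemma \ref{ker}, $\C^\perp$ consists of the finite combinations of the checks. It is $1$-observable, by the argument of Example 3.

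Let $z\in\C$ have $z^{2j,0}_{-j}=1$ and $z^{2j,2j}_{j}=-1$ for all $j\ge1$, and no other nonzero coordinates. If $(z_{|0^-},u,0_{|L^+})\in\C$, then for every $j$ the check $(2j,-j)$ forces some coordinate $u^{2j,i}_t$ to be nonzero. This is impossible for a finite word over $H$. So $\mu_c(\C)=\infty$. \qed

\begin{theorem}[Failure of the Forney--Trott conjecture]
There is a time-invariant complete code over $\Z$ for which state duality fails under every choice of LCA topologies on the symbol groups $\C_{|\{k\}}$. There is also a time-invariant complete code over a countable group for which, under every such choice, $\C^\perp$ is $1$-observable and $\C$ is not strongly controllable.
\end{theorem}

\emph{Proof}. In Examples 4 and 6, $\C_{|\{k\}}$ is the whole alphabet, which is countable. By the Baire category theorem, its only locally compact Hausdorff group topology is the discrete one. \qed

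\subsection{Laurent codes over discrete alphabets}

The next example is a time-invariant counterpart of the mirror-image code of \cite{FT04}.

\medskip\noindent
\textbf{Example 7}. Let $a\in\F_p[[D]]$ be a power series that is not a rational function, and let $\C=\{(u,au)\mid u\in\F_p((D))\}$. This is a closed time-invariant Laurent code over $(\Z_p)^2$, in a sequence space that is itself LCA. It has no nonzero finite sequences, so $\C_{:0^-}=\{0\}$. Its state space is therefore the infinite discrete group $\F_p((D))/\F_p[[D]]$. The state of a sequence of $\C^\perp$ is determined by its future, which is finitely supported, so the dual state space is countable. State duality fails. \qed

\medskip\noindent
\textbf{Example 8}. Let $R=\Z$ and $O=\OO_2$, or let $R=\F_p[t]$ and $O=\F_p[[t]]$. Let $V$ be the locally compact field of fractions of $O$. The maximal ideal of $O$ has uncountably many generators, so we may choose a generator $\alpha$ that is transcendental over $R$. On Laurent sequences over the discrete group $R$, define
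$$\psi(w)=\sum_kw_k\alpha^k\in V.$$
This map is continuous, and it is onto because $R$ contains a full set of residues modulo $\alpha$. Its kernel $\C$ is time-invariant.

By Lemma \ref{ker}, the dual sequences are the $\chi\circ\psi$, $\chi\in\widehat V$. If the symbol of $\chi\circ\psi$ at time $k$ is zero, then $\chi$ vanishes on $\alpha^kR$, and hence on its closure $\alpha^kO$. So all later symbols are zero, and $\C^\perp$ is $1$-observable.

$\C$ is nontrivial: take $w_0=2$ or $w_0=t$, and expand $-w_0$ in positive powers of $\alpha$. But $\C$ has no nonzero finite sequence, since $\alpha$ is transcendental. So $\mu_c(\C)=\infty$. \qed

\section{Classification of alphabets}

We now show that these examples are the only obstructions. Since codes commonly have several symbols per unit time, we consider all powers $G^n$ of the alphabet. The hypotheses of Theorems \ref{lc}, \ref{core} and \ref{laur} pass from $G$ to $G^n$.

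\subsection{Groups that are not mixed}

The following lemma is similar to structure results in \cite{HHR}.

\begin{lemma}[Existence of a core]\label{str}
If $G$ is not mixed, then it has a compact open subgroup $K$. With $H=G/K$, only finitely many primes satisfy both $H[p]\ne\{0\}$ and $K\ne pK$. If moreover $H$ is infinite and every $H[p]$ is finite, then $K$ is a core.
\end{lemma}

\emph{Proof}. Since $\R$ is mixed, $G$ has no factor $\R$, so $K$ exists. Let $S$ be the set of primes in question. Then $\bigoplus_{p\in S}\Z_p$ is a subgroup of $H$. Also $K$ maps continuously onto each $\Z_p$, $p\in S$, and hence by compactness onto $\prod_{p\in S}\Z_p$. So $S$ is finite.

If $H$ has an element of infinite order, then $K$ has none. By the Baire category theorem, one of the subgroups $\{g\in K\mid ng=0\}$ is then open, and so has finite index. Thus $K$ has finite exponent. Its characters have finite images, so it is profinite, and (i) holds.

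Otherwise $H$ is an infinite torsion group with every $H[p]$ finite. It contains some $\Z(p^\infty)$, or a sum of groups $\Z_p$ over infinitely many distinct primes. Either one embeds in $\R/\Z$, so $\R/\Z$ is not a quotient of $K$. Again all characters of $K$ have finite images, so $K$ is profinite, and (ii) holds. \qed

\subsection{Complete and finite codes}

\begin{theorem}[Classification for complete pairs]\label{main1}
For complete pairs over the powers of $G$, the following are equivalent:
\begin{itemize}
\item[(a)] all restrictions of both codes of every pair are closed;
\item[(b)] state duality holds for every pair at every $\J$;
\item[(c)] state duality holds for every time-invariant pair at time $0$;
\item[(d)] memory duality holds for every pair;
\item[(e)] $G$ is compact, or has a profinite open subgroup with Artinian quotient.
\end{itemize}
\end{theorem}

\emph{Proof}. Theorem \ref{lc} gives (e) $\Rightarrow$ (a). Theorem \ref{exact} gives (a) $\Rightarrow$ (b), which implies (c), and Lemma \ref{link} gives (a) $\Rightarrow$ (d).

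Suppose that (c) (resp.\ (d)) holds. By Example 2(a) (resp.\ 2(b)), $G$ is not mixed. Let $K$ be as in Lemma \ref{str}. By Example 4 (resp.\ 5), $G/K$ is Artinian. If it is finite, then $G$ is compact. Otherwise $K$ is a core, and so is profinite. \qed

\begin{theorem}[Classification for time-invariant pairs]\label{main2}
For time-invariant complete pairs over the powers of $G$, the following are equivalent:
\begin{itemize}
\item[(a)] memory duality holds for every pair;
\item[(b)] $\C$ is strongly controllable whenever $\C^\perp$ is strongly observable;
\item[(c)] $G$ is compact, or has a core $K$ such that $G/K$ has finite rank.
\end{itemize}
\end{theorem}

\emph{Proof}. Theorems \ref{lc} and \ref{core} give (c) $\Rightarrow$ (a), which implies (b). If (b) holds, then $G$ is not mixed, by Example 2(b). Let $K$ be as in Lemma \ref{str}. By Example 6, $G/K$ has finite rank. If it is finite, then $G$ is compact, and otherwise $K$ is a core. \qed

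\subsection{Laurent codes}

\begin{theorem}[Classification for Laurent pairs]\label{main3}
For Laurent pairs over the powers of $G$, the following are equivalent:
\begin{itemize}
\item[(a)] memory duality holds for every pair;
\item[(b)] memory duality holds for every time-invariant pair;
\item[(c)] $G$ has a core $K$ such that $G/K$ is torsion, and $(G/K)[p]$ and $K/pK$ are finite for all $p$.
\end{itemize}
Unless $G$ is trivial, state duality fails for some time-invariant Laurent pair over $G^2$.
\end{theorem}

\emph{Proof}. Theorem \ref{laur} gives (c) $\Rightarrow$ (a), which implies (b). Suppose that (b) holds. By time reversal it holds also for $\widehat G$. By Example 3, $G$ is not mixed; let $K$ be as in Lemma \ref{str}. The groups $G/K$ and $\widehat K$ are discrete sections of $G$ and $\widehat G$. By Example 8, neither contains $\Z$ or an infinite group of exponent $p$. So both are torsion, and $(G/K)[p]$ and $\widehat K[p]$ are finite. Hence $K$ is profinite and $K/pK$ is finite. By Lemma \ref{str}, $K$ satisfies (ii), which proves (c).

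A nontrivial LCA group contains a closed subgroup $\Z$ or a nontrivial compact subgroup. In the latter case, the image of a nonzero character of that subgroup is a nontrivial closed subgroup of $\R/\Z$. Either way, $G$ has a section $\Z_p$, and Example 7 applies. \qed

The following table shows which dualities hold for all pairs over the powers of some common alphabets. The groups $\Q$ and $\Q/\Z$ are discrete, and $\Q_p$ is the $p$-adic field.
\begin{center}
\small
\begin{tabular}{l|c|c|c}
 & complete: & time-invariant & Laurent: \\
$G$ & state, memory & complete: memory & memory \\ \hline
finite, $\Q_p$ & yes & yes & yes \\
$\R/\Z$ & yes & yes & no \\
$\Q/\Z$ & no & yes & yes \\
$\Z$, $\Q$ & no & yes & no \\
$\R$ & no & no & no
\end{tabular}
\end{center}

\section{Conclusion}

We have determined the alphabets over which the state and memory duality theorems of \cite{FT04} hold. The two theorems depend on closed projections in different ways. For state duality of a complete pair, closedness of the past and future restrictions is necessary as well as sufficient, and no choice of LCA topologies on the symbol groups secures it in general. Memory duality holds more widely. In particular, it holds for every time-invariant complete code over $\Z^r$, including those whose state spaces are not dual to the state spaces of their dual codes.

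We have treated only second countable abelian alphabets and a one-dimensional time axis. The extension to nonabelian groups proposed in \cite{FT04} is not addressed here.

\end{document}
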